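\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,booktabs,cite}
\newcommand{\meV}{\ensuremath{\mathrm{meV}}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\U}{\ensuremath{\mathrm{U}}}

\begin{document}

\begin{center}
{\bfseries\LARGE One mass matrix for the double mass hierarchy:\\[1mm]
quark and lepton mixing as exact functions\\[1mm] of mass ratios}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Hollik and Salda\~na-Salazar proposed that the four mass ratios of each
fermion sector fix its mixing matrix, and built that matrix from a sequence of
approximate rotations. We show that their construction implies
$|V_{td}/V_{ts}|\geq\sqrt{m_d/m_s}$, whatever real correcting rotations are
added. Present data violate this bound by about six standard deviations. We
then give a replacement that agrees with the data. A single Hermitian mass
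matrix, with one real coupling for each step of the breaking
$\U(3)\to\U(2)\to\U(1)\to\text{nothing}$, describes all four fermion species.
We prove that the masses determine it uniquely and diagonalize it exactly, with
no expansion in the mass ratios. All four quark mixing parameters agree with
the global fit within 1.6 experimental standard deviations. For Dirac
neutrinos, the same matrix and the measured solar angle give
$m_{\nu1}=(2.36\pm0.05)\,\meV$, $\sin^2\theta_{13}=0.0233\pm0.0006$,
$\sin^2\theta_{23}=0.546\pm0.003$ and $\delta_{\rm CP}=242^\circ$. The matrix
contains one real and one complex constant, common to quarks and leptons. They
are chosen from the data and are not derived from a symmetry.
\end{abstract}

\tableofcontents

\section{Introduction}

In the Standard Model, the masses and the mixing of the fermions both come from
the Yukawa couplings, yet the theory does not relate them. The oldest hint of a
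relation is the formula $\theta_C\approx\sqrt{m_d/m_s}$ of Gatto, Sartori and
Tonin (GST)~\cite{GST}. Hollik and Salda\~na-Salazar~\cite{HSS} extended it to
a full parametrization, the double mass hierarchy pattern (DMHP). Seven
rotations per fermion species, with angles given by mass ratios and with
discrete phases, reproduced both mixing matrices within the uncertainties of
2014. These were about $10\%$ for $|V_{cb}|$, $50\%$ for $|V_{ub}|$ and $20\%$
for $|U_{e3}|$. All three elements are now known to about $2\%$ or better. Can
the mass ratios still account for both matrices?

We find that they can, but not through the rotations of Ref.~\cite{HSS}. Our
treatment goes beyond that work in five respects: i) we derive an exact
inequality that excludes its rotation scheme; ii) we start from an explicit
mass matrix, so that no correcting rotations are needed; iii) we prove that the
masses fix this matrix uniquely; iv) the mixing formula is exact, which matters
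for the mild hierarchy of the neutrinos; v) it agrees with present quark and
lepton data, and gives sharp values for the lightest neutrino mass, the octant
of $\theta_{23}$ and the leptonic CP phase.

Most ingredients of our matrix have a long history. A zero in the 1-1 entry
gives the GST relation~\cite{Weinberg,Fritzsch}. The stepwise breaking of the
family symmetry goes back to Refs.~\cite{Berezhiani,BDH}, and a relative phase
of $90^\circ$ between up and down quarks was used in
Refs.~\cite{FX,Mondragon,AKMS}. Closest in spirit is the work of Mondrag\'on
and Rodr\'iguez-J\'auregui~\cite{Mondragon}, who obtained the
Cabibbo-Kobayashi-Maskawa (CKM) matrix from mass ratios, one fixed constant
and this phase. Their texture was later applied to leptons~\cite{Barranco}.
Hierarchical textures of this type lead to
$|V_{ub}/V_{cb}|\approx\sqrt{m_u/m_c}$~\cite{HallRasin}, which is half the
measured value. Roberts et al.~\cite{RRRV} showed that a 1-3 entry can repair
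this. Closest in form is the universal texture zero of de Medeiros Varzielas,
Ross and Talbert~\cite{UTZ}, where one operator feeds the 1-2, 1-3 and 2-2
entries of every species. We borrow that idea. Their model also relates quark
and lepton masses, which ours does not, but its mixing depends on fitted phases
and on parameters of the seesaw sector.

More recent work has followed three lines. The modified Fritzsch texture of
Ref.~\cite{BB} fits the quarks with at least three continuous parameters beyond
the masses, and the sparse quark textures of Ref.~\cite{AFHM} fix the phase
while fitting the moduli. Barger~\cite{Barger} gives empirical formulae for the
CKM matrix in terms of mass ratios, without an underlying mass matrix. Finally,
Ref.~\cite{ST} lists the limits that a mass ratio parametrization should obey,
without constructing one. We know of no earlier mass matrix that gives both the
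CKM and the Pontecorvo-Maki-Nakagawa-Sakata (PMNS) matrix as functions of the
mass ratios and agrees with present data.

Section~\ref{sec:mass} derives the bound on the DMHP rotations, introduces the
mass matrix and solves it. Section~\ref{sec:pheno} compares the solution with
experiment, and the conclusions follow. The appendices contain the input data,
the existence and uniqueness proof, the intermediate numbers needed to check
our results, and approximate formulae.

\section{Mass and mixing matrices}
\label{sec:mass}

We take the neutrinos to be Dirac particles, so that each species
$f=u,d,e,\nu$ has a mass term $-\overline\psi_{fL}{\cal M}_f\psi_{fR}$. Let the
columns of the unitary matrix $W_f$ be the eigenvectors of
${\cal M}_f{\cal M}_f^\dagger$, ordered by increasing mass. Then
\begin{equation}
  V\equiv V_{\rm CKM}=W_u^\dagger W_d,\qquad
  U\equiv U_{\rm PMNS}=W_e^\dagger W_\nu .
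\end{equation}

\subsection{A bound on the DMHP rotations}
\label{sec:bound}

In the final parametrization of Ref.~\cite{HSS}, all up-type rotations are
real, and so are the down-type rotations in the 2-3 and 1-3 planes. The only
complex factor is the down-type 1-2 rotation, with phase $\pi/2$ and
$\tan\theta=\sqrt{m_d/m_s}$. Hence
\begin{equation}\label{eq:dmhp}
  V=R\begin{pmatrix}
  \cos\theta & i\sin\theta & 0\\ i\sin\theta & \cos\theta & 0\\ 0&0&1
  \end{pmatrix},
\end{equation}
where $R$ is real and orthogonal. We leave $R$ arbitrary, which covers any
number of real correcting rotations with any angles and signs. The third row of
Eq.~\eqref{eq:dmhp} gives
\begin{equation}
  |V_{td}|^2=\frac{m_sR_{31}^2+m_dR_{32}^2}{m_s+m_d},\qquad
  |V_{ts}|^2=\frac{m_dR_{31}^2+m_sR_{32}^2}{m_s+m_d}.
\end{equation}
Therefore $m_s|V_{td}|^2-m_d|V_{ts}|^2=(m_s-m_d)R_{31}^2\geq0$, that is,
\begin{equation}\label{eq:bound}
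  \left|\frac{V_{td}}{V_{ts}}\right|\geq\sqrt{\frac{m_d}{m_s}}\,.
\end{equation}
The inputs of Appendix~\ref{app:data} give $0.2082\pm0.0023$ for the left side
and $0.2243\pm0.0011$ for the right side. The bound is violated by about
$6\,\sigma$, and still by $3\,\sigma$ if both errors are doubled.

The corresponding equality is a known prediction of Fritzsch-like
textures~\cite{HallRasin}, and its tension with data has been noticed
before~\cite{RRRV,Barger}. Eq.~\eqref{eq:bound} shows that the additional DMHP
rotations can only increase this tension. A viable parametrization needs a
different complex structure.

\subsection{The three breaking steps}

We write one term for each step of the flavor symmetry breaking,
\begin{equation}\label{eq:M}
  {\cal M}_f=
  x_f\begin{pmatrix}0&0&0\\0&0&0\\0&0&1\end{pmatrix}
  +y_f\begin{pmatrix}0&0&0\\0&0&1\\0&1&0\end{pmatrix}
  +z_f\begin{pmatrix}
  0&\epsilon_f&\epsilon_f\xi\\
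  \epsilon_f^*&\kappa&0\\
  \epsilon_f^*\xi^*&0&0\end{pmatrix},
\end{equation}
with real couplings $x_f,y_f,z_f$. The three terms raise the rank to one, two
and three in turn. The constants are the same for all species,
\begin{equation}\label{eq:const}
  \kappa=\frac85,\qquad \xi=\frac{-3+4i}{10},
\end{equation}
and we explain their values in Section~\ref{sec:const}. The phase $\epsilon_f$
and the sign of $z_f$ depend only on weak isospin, as shown in
Table~\ref{tab:signs}. The one remaining distinction is the sign of $y_\nu$.

\begin{table}[tb]
\caption{The discrete choices in Eq.~\eqref{eq:M}.}
\label{tab:signs}
\centering
\begin{tabular}{lcccc}
\toprule
 & $u$ & $\nu$ & $d$ & $e$\\
\midrule
$\epsilon_f$ & $-i$ & $-i$ & $1$ & $1$\\
sign of $z_f$ & $+$ & $+$ & $-$ & $-$\\
sign of $y_f$ & $+$ & $-$ & $+$ & $+$\\
\bottomrule
\end{tabular}
\end{table}

As in the Fritzsch texture, we take the eigenvalues to alternate in sign,
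\begin{equation}\label{eq:spec}
  (\lambda_1,\lambda_2,\lambda_3)=(m_1,-m_2,m_3),\qquad 0<m_1<m_2<m_3 .
\end{equation}
The minus sign is absorbed in a right-handed field. We also require
$\kappa z_f\leq x_f$, so that the 2-2 entry does not exceed the 3-3 entry.
Eqs.~\eqref{eq:M}--\eqref{eq:spec}, Table~\ref{tab:signs} and this inequality
are all of our assumptions.

\subsection{The exact full-rank solution}

\paragraph{The couplings in terms of the masses}
We drop the label $f$ and define the positive quantities
\begin{equation}
  T=m_1-m_2+m_3,\qquad P=m_2m_3+m_1m_2-m_1m_3,\qquad Q=m_1m_2m_3 .
\end{equation}
The trace of ${\cal M}$, the sum of its principal $2\times2$ minors and its
determinant must equal $T$, $-P$ and $-Q$, respectively. Thus
\begin{equation}
\begin{gathered}
  x+\kappa z=T,\qquad \kappa zx-y^2-(1+|\xi|^2)z^2=-P,\\
  z^2\left(x+\kappa|\xi|^2z-2y\operatorname{Re}\xi\right)=Q .
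\end{gathered}
\end{equation}
With the constants of Eq.~\eqref{eq:const}, these conditions become
\begin{align}
  x&=T-\tfrac85\,z, \label{eq:x}\\
  y^2&=P+\tfrac85\,Tz-\tfrac{381}{100}\,z^2, \label{eq:y}\\
  Q&=z^2\left(T-\tfrac65\,z+\tfrac35\,y\right). \label{eq:z}
\end{align}
Only one equation in the single unknown $z$ remains to be solved.

\paragraph{Existence and uniqueness}
The following statement is proved in Appendix~\ref{app:proof}.
\begin{quote}\itshape
Let $P\leq T^2/4$. Assume $Q\leq T^3/50$ for $f=u,\nu$, and $Q\leq P^2/(5T)$
for $f=d,e$. Then Eqs.~\eqref{eq:x}--\eqref{eq:z} have exactly one solution
with the signs of Table~\ref{tab:signs} and with $\kappa z\leq x$.
\end{quote}
All four spectra used below satisfy these conditions. Because the equations are
homogeneous, $x/m_3$, $y/m_3$ and $z/m_3$ are algebraic functions of $m_1/m_2$
and $m_2/m_3$ alone.

\paragraph{The mixing matrices}
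The phase $\epsilon$ factors out as $W=\diag(\epsilon,1,1)\,O$, where $O$
diagonalizes the matrix with $\epsilon=1$. For that matrix, the third column of
the adjugate of ${\cal M}-\lambda$ is
\begin{equation}\label{eq:v}
  v(\lambda)=\begin{pmatrix}
  z\left[y+\xi(\lambda-\kappa z)\right]\\
  \xi z^2+\lambda y\\
  \lambda(\lambda-\kappa z)-z^2
  \end{pmatrix}.
\end{equation}
At a simple eigenvalue $\lambda_j$ with unit eigenvector $w$, the adjugate
equals $D_j\,ww^\dagger$, where $D_j=\prod_{k\neq j}(\lambda_j-\lambda_k)$.
Hence $v(\lambda_j)=D_jw_3^*\,w$, and its squared norm is
\begin{equation}\label{eq:N}
  N_j^2=D_j\left[\lambda_j(\lambda_j-\kappa z)-z^2\right].
\end{equation}
This norm never vanishes. If $w_3$ were zero, $(w_1,w_2)$ would be an
eigenvector of the real upper $2\times2$ block. Since $z\neq0$, both components
would be nonzero with a real ratio. The third row would then require
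$\xi^*zw_1+yw_2=0$, which is impossible because $\xi$ is not real.

The columns of $O$ are therefore $v(\lambda_j)/N_j$, and we arrive at our main
formula,
\begin{equation}\label{eq:main}
\begin{aligned}
  V_{jk}&=\frac{v_u(\lambda^u_j)^\dagger\,\diag(i,1,1)\,v_d(\lambda^d_k)}
  {N^u_j\,N^d_k},\\
  U_{jk}&=\frac{v_e(\lambda^e_j)^\dagger\,\diag(-i,1,1)\,v_\nu(\lambda^\nu_k)}
  {N^e_j\,N^\nu_k}.
\end{aligned}
\end{equation}
Each matrix is exactly unitary and depends only on the four mass ratios of its
sector.

\paragraph{The lower-rank limits}
For $m_1\to0$ we have $z\to0$ and $y^2\to m_2m_3$. The first family decouples,
and $O$ becomes a 2-3 rotation with $\tan^2\theta=m_2/m_3$. For $m_3\to\infty$
we have $z^2\to m_1m_2$, and $O$ becomes a 1-2 rotation with
$\tan^2\theta=m_1/m_2$. Both GST relations are recovered, and with them the
decoupling limits of Ref.~\cite{ST}.

Between these limits, Eq.~\eqref{eq:y} gives a 2-3 angle of size
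\begin{equation}\label{eq:corr}
  \sqrt{\frac{m_2}{m_3}}\pm\frac{\kappa}{2}\sqrt{\frac{m_1}{m_3}}+\dots,
\end{equation}
where the sign is that of $z$. The second term has the form of the first
correcting rotation of Ref.~\cite{HSS}. Here it comes from the 2-2 entry of the
last breaking step, and Eq.~\eqref{eq:main} includes it to all orders.

\section{Applying the mass matrix to phenomenology}
\label{sec:pheno}

\subsection{Fixing the constants}
\label{sec:const}

Once the signs are chosen, the quark data fix both constants. The approximate
formulae of Appendix~\ref{app:approx} show how. The Cabibbo angle hardly
depends on $\kappa$ or $\xi$, and it is reproduced by the maximal phase
$\epsilon_u$. The element $|V_{cb}|$ requires $\kappa\approx1.63$. The ratios
$|V_{td}/V_{ts}|$ and $|V_{ub}/V_{cb}|$, together with the sign of CP
violation, require $\xi\approx-0.29+0.43\,i$. Each of these three numbers is
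uncertain by a few hundredths, and Eq.~\eqref{eq:const} is a simple rational
choice in that region.

The negative real part of $\xi$ lowers $|V_{td}/V_{ts}|$ below the
bound~\eqref{eq:bound}. Its imaginary part raises $|V_{ub}/V_{cb}|$ to about
twice $\sqrt{m_u/m_c}$. No further constant is introduced for the leptons.

\subsection{Values of $V^{\rm th}_{\rm CKM}$ and $J_q$}

We insert the central values of the quark masses at the $Z$ scale in
Eq.~\eqref{eq:main}. The intermediate numbers are listed in
Appendix~\ref{app:num}. The result is
\begin{equation}
  |V^{\rm th}_{\rm CKM}|=\begin{pmatrix}
  0.9746&0.2240&0.00363\\
  0.2239&0.9737&0.04257\\
  0.00873&0.04183&0.99909
  \end{pmatrix},
\end{equation}
with the Jarlskog invariant
$J_q=\operatorname{Im}(V_{us}V_{cb}V_{ub}^*V_{cs}^*)=3.09\times10^{-5}$.

Table~\ref{tab:ckm} compares these values with the data. The pulls use only the
experimental errors of the mixing parameters, and the largest is $1.6$. The
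errors of the quark masses, about $0.5\%$ in $|V_{us}|$ and up to $3\%$ in
$|V_{cb}|$, would reduce them further.

\begin{table}[tb]
\caption{Quark mixing. The last two rows are not independent of the first four.
The last column gives the values published in Ref.~\cite{HSS} and, in the last
row, the bound~\eqref{eq:bound}.}
\label{tab:ckm}
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lcccc}
\toprule
 & Eq.~\eqref{eq:main} & data & pull & DMHP\\
\midrule
$|V_{us}|$ & $0.2240$ & $0.2251\pm0.0008$ & $-1.4$ & $0.225^{+0.016}_{-0.011}$\\
$|V_{cb}|$ & $0.04257$ & $0.04193\pm0.00041$ & $+1.6$ & $0.039^{+0.005}_{-0.004}$\\
$|V_{ub}|$ & $0.00363$ & $0.00370\pm0.00008$ & $-0.9$ & $0.0031^{+0.0018}_{-0.0015}$\\
$\delta_q$ & $66.2^\circ$ & $(65.3\pm1.3)^\circ$ & $+0.7$ & --\\
\midrule
$10^5J_q$ & $3.09$ & $3.09\pm0.07$ & $-0.1$ & $2.6^{+1.3}_{-1.0}$\\
$|V_{td}/V_{ts}|$ & $0.2088$ & $0.2082\pm0.0023$ & $+0.2$ & $\geq0.224$\\
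\bottomrule
\end{tabular}
\end{table}

\subsection{Lepton sector}

\paragraph{Mass ordering}
An inverted ordering is impossible, even if the sign choices for the neutrinos
are relaxed. The zero in ${\cal M}_\nu$ means that
$\sum_j\lambda^\nu_j|(W_\nu)_{1j}|^2=0$. In the inverted case $m_{\nu2}$ is the
largest mass, so $X=|(W_\nu)_{11}|^2$ obeys $m_{\nu1}X\leq m_{\nu2}(1-X)$. The
measured splittings give $m_{\nu2}/m_{\nu1}<1.02$, and hence $X<0.51$.

On the other hand, the electron eigenvector makes an angle of $4.0^\circ$ with
the first flavor axis (Appendix~\ref{app:num}). Its angle with $\nu_1$ is
$\arccos|U_{e1}|\approx34.5^\circ$. The triangle inequality gives
$X\geq\cos^238.5^\circ=0.61$, a contradiction.

\paragraph{The neutrino masses}
The two measured splittings leave $m_{\nu1}$ as the only unknown. Following
Ref.~\cite{HSS}, we determine it from the solar angle. Eq.~\eqref{eq:main}
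gives
\begin{equation}\label{eq:twopts}
\begin{array}{c|cccc}
 m_{\nu1} & \sin^2\theta_{12} & \sin^2\theta_{13} & \sin^2\theta_{23} &
 \delta_{\rm CP}\\ \hline
 2.36\,\meV & 0.3042 & 0.02327 & 0.5457 & 241.8^\circ\\
 2.40\,\meV & 0.3084 & 0.02372 & 0.5479 & 241.6^\circ
\end{array}
\end{equation}
With $\sin^2\theta_{12}=0.3039\pm0.0055$ and linear error propagation, we find
\begin{equation}\label{eq:numass}
\begin{aligned}
  m_{\nu1}&=(2.36\pm0.05)\,\meV,\\
  m_{\nu2}&=(8.95\pm0.04)\,\meV,\\
  m_{\nu3}&=(50.20\pm0.15)\,\meV .
\end{aligned}
\end{equation}
For comparison, Ref.~\cite{HSS} obtained $m_{\nu1}=(4.1\pm1.5)\,\meV$, and
Ref.~\cite{ST} argued for $m_{\nu1}\geq5\,\meV$. The sum of the masses is
$61.5\,\meV$, below the bound of $64\,\meV$ found within standard
cosmology~\cite{DESI}. The effective mass in beta decay is $9.3\,\meV$.

\paragraph{The resulting $U^{\rm th}_{\rm PMNS}$}
Nothing is left to adjust, and we obtain
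\begin{equation}
  |U^{\rm th}_{\rm PMNS}|=\begin{pmatrix}
  0.824&0.545&0.153\\
  0.338&0.594&0.730\\
  0.454&0.591&0.666
  \end{pmatrix},
\end{equation}
with $J_\ell=\operatorname{Im}(U_{e2}U_{\mu3}U_{e3}^*U_{\mu2}^*)=-0.030$.

Table~\ref{tab:pmns} shows the comparison with the global fit~\cite{NuFit}. The
reactor angle agrees at $1.1\,\sigma$, with both errors combined. The
atmospheric angle lies in the upper octant and inside the quoted $1\,\sigma$
interval. The phase exceeds its best-fit value by $1.5$ times the upper error.
The independent fit of Ref.~\cite{Bari}, which includes more atmospheric data,
places our $\theta_{23}$ between $1\,\sigma$ and $2\,\sigma$, and our
$\delta_{\rm CP}$ at about $1\,\sigma$. All these comparisons use
one-parameter intervals.

\begin{table}[tb]
\caption{Lepton mixing. The theoretical errors are propagated from
$\theta_{12}$ with Eq.~\eqref{eq:twopts}.}
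\label{tab:pmns}
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lcc}
\toprule
 & Eq.~\eqref{eq:main} & data\\
\midrule
$\sin^2\theta_{12}$ & input & $0.3039^{+0.0054}_{-0.0055}$\\
$\sin^2\theta_{13}$ & $0.0233\pm0.0006$ & $0.02240^{+0.00052}_{-0.00057}$\\
$\sin^2\theta_{23}$ & $0.546\pm0.003$ & $0.480^{+0.076}_{-0.015}$\\
$\delta_{\rm CP}$ & $242^\circ$ & $(207^{+24}_{-38})^\circ$\\
\bottomrule
\end{tabular}
\end{table}

The same matrix thus gives small mixing in one sector and large mixing in the
other. For quarks, the 2-3 angles of $6.0^\circ$ and $3.6^\circ$ subtract. For
neutrinos, $m_{\nu1}$ is not very small, and the 2-2 entry raises the 2-3 angle
to $35^\circ$. Since $y_\nu$ and $y_e$ have opposite signs, this adds to the
charged lepton angle of $13^\circ$.

\subsection{About precision}
\label{sec:prec}

Eqs.~\eqref{eq:bound} and~\eqref{eq:main} are exact. The matrix~\eqref{eq:M}
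itself is an ansatz, and it does not follow from the mass hierarchies alone.
Its constants and signs were selected among several candidates, with both the
quark and the lepton data known. The agreement in Tables~\ref{tab:ckm}
and~\ref{tab:pmns} is therefore not a blind test, and we do not claim that no
other matrix could do as well.

With $\kappa$ and $\xi$ fixed, twelve real couplings describe nineteen measured
quantities: nine charged fermion masses, two neutrino mass splittings and eight
mixing parameters. This leaves seven relations. If $\kappa$ and $\xi$ are
instead counted as three fitted numbers, four relations remain, namely those
for $|V_{us}|$ and for the leptonic $\theta_{13}$, $\theta_{23}$ and
$\delta_{\rm CP}$. The errors in Eq.~\eqref{eq:numass} and
Table~\ref{tab:pmns} assume fixed constants.

Like Ref.~\cite{HSS}, we impose the relations at the $Z$ scale. The relation
for $|V_{cb}|$ is not invariant under the renormalization group, so a model at
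a much higher scale would need a different value of $\kappa$.

\section{Conclusions}

We asked whether quark and lepton mixing can still be written in terms of mass
ratios at present precision. For the DMHP rotations the answer is no. They obey
$|V_{td}/V_{ts}|\geq\sqrt{m_d/m_s}$ for every choice of real correcting
rotations, and the data exclude this.

The idea behind them survives in an exact form. One Hermitian matrix with three
real couplings, which the masses fix uniquely, yields both mixing matrices
through Eq.~\eqref{eq:main}. It reproduces the four CKM parameters within
$1.6\,\sigma$. With the same constants, it reproduces the reactor angle from
the solar angle and is compatible with the atmospheric and accelerator data.

The scheme can be tested soon. It requires Dirac neutrinos with normal
ordering, $\sum m_\nu=61.5\,\meV$, $\sin^2\theta_{23}\approx0.55$ and
$\delta_{\rm CP}\approx242^\circ$. An established lower octant, or the
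conservation of CP in neutrino oscillations, would rule it out. Deriving
$\kappa$ and $\xi$ from a symmetry remains an open problem.

\appendix

\section{Present fermion masses and mixing data}
\label{app:data}

Only ratios of masses enter our formulae. We take them from the Standard Model
Yukawa couplings at the $Z$ scale, which Ref.~\cite{AHS} derives from the 2024
Particle Data Group inputs:
\begin{equation}
\begin{aligned}
  (Y_u,Y_c,Y_t)&=\left(7.04(15)\times10^{-6},\ 3.56(6)\times10^{-3},\ 0.967(4)\right),\\
  (Y_d,Y_s,Y_b)&=\left(1.54(2)\times10^{-5},\ 3.06(4)\times10^{-4},\ 1.630(9)\times10^{-2}\right),\\
  (Y_e,Y_\mu,Y_\tau)&=\left(2.77713\times10^{-6},\ 5.85042\times10^{-4},\ 0.99378\times10^{-2}\right).
\end{aligned}
\end{equation}
The error on $\sqrt{m_d/m_s}$ in Section~\ref{sec:bound} follows from the
inputs $m_d=4.70(4)$~MeV and $m_s=93.5(5)$~MeV at 2~GeV in the same reference.

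The CKM parameters are the 2023 UTfit values quoted in Ref.~\cite{AHS}. In the
standard parametrization, with $\delta_q$ in radians, they are
\begin{equation}
\begin{aligned}
  \sin\theta_{12}^q&=0.2251(8), & \sin\theta_{23}^q&=0.04193(41),\\
  \sin\theta_{13}^q&=0.00370(8), & \delta_q&=1.139(23).
\end{aligned}
\end{equation}
We compute $|V_{td}/V_{ts}|$ from them, treating their errors as uncorrelated.

For neutrinos we use the normal ordering fit of NuFit~7.0~\cite{NuFit}, in its
variant with ATM-IC23. The angles are given in Table~\ref{tab:pmns}, and the
splittings are
\begin{equation}
  \Delta m^2_{21}=(74.51\pm0.70)\,\meV^2,\qquad
  \Delta m^2_{31}=(2514\pm15)\,\meV^2 .
\end{equation}

\section{Applicability: existence and uniqueness}
\label{app:proof}

We choose units with $T=1$, so that $0<P\leq1/4$, and write $\alpha=|z|$,
$\beta=|y|$ and $K=3.81$.

\paragraph{Down quarks and charged leptons}
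Here $z=-\alpha$ and $y=\beta$, and $\kappa z\leq x$ holds automatically.
Eq.~\eqref{eq:y} gives $\beta(\alpha)=\sqrt{P-1.6\alpha-K\alpha^2}$. This is a
concave function on $[0,\alpha_0]$, where $\alpha_0$ is its positive zero.
Eq.~\eqref{eq:z} is equivalent to $G(\alpha)=0$, with
\begin{equation}
  G(\alpha)=1+1.2\alpha+0.6\beta(\alpha)-\frac{Q}{\alpha^2}.
\end{equation}
The function $G$ is strictly concave and tends to $-\infty$ as $\alpha\to0$.

Since $\alpha_0\leq P/1.6\leq5/32$, we have
$P=\alpha_0(1.6+K\alpha_0)<2.2\,\alpha_0$. Hence $\alpha_0^2>P^2/5\geq Q$, and
so $G(\alpha_0)>0$. A strictly concave function that is negative near its left
endpoint and positive at its right endpoint has exactly one zero.

\paragraph{Up quarks and neutrinos}
Here $z=\alpha$ and $y=s\beta$, with $s=+1$ for up quarks and $s=-1$ for
neutrinos. The condition $\kappa z\leq x$ means $\alpha\leq5/16$. On this
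interval $K\alpha<1.2$, so $\beta^2=P+1.6\alpha-K\alpha^2$ satisfies
\begin{equation}\label{eq:betabounds}
  P+0.4\alpha\leq\beta^2\leq P+\frac{1.6^2}{4K}<P+0.168 .
\end{equation}
Eq.~\eqref{eq:z} reads $F(\alpha)=Q$, with
$F(\alpha)=\alpha^2(1-1.2\alpha+0.6s\beta)$. Using
$\alpha\beta'=(\beta^2-P-K\alpha^2)/(2\beta)$, we find
\begin{equation}\label{eq:Fp}
  \frac{F'(\alpha)}{\alpha}=(2-3.6\alpha)
  +s\left[1.5\beta-0.3\,\frac{P+K\alpha^2}{\beta}\right].
\end{equation}
The first term is at least $0.875$.

For $s=+1$, Eq.~\eqref{eq:betabounds} gives
$P+K\alpha^2\leq P+1.2\alpha\leq3\beta^2$, so the square bracket is positive.
For $s=-1$, the square bracket is at most $1.5\beta-0.3P/\beta$, which
increases with $\beta$. By Eq.~\eqref{eq:betabounds} it is therefore smaller
than $(1.2P+0.252)/\sqrt{P+0.168}$. This expression increases with $P$ and is
below $0.854$ at $P=1/4$. In both cases $F$ is strictly increasing.

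Finally, $F(0)=0$, while at $\alpha=5/16$ we have $\beta^2<P+0.128$ and hence
$\beta<0.615$. Thus
\begin{equation}
  F(5/16)>\frac{25}{256}\,(0.625-0.369)=\frac1{40}>Q ,
\end{equation}
and $F(\alpha)=Q$ has exactly one solution. This completes the proof.

\paragraph{The physical spectra}
For $f=u,d,e,\nu$, the values of $P/T^2$ are $0.0037$, $0.018$, $0.066$ and
$0.185$, all below $1/4$. The values of $Q/T^3$ are $2.7\times10^{-8}$,
$1.9\times10^{-5}$, $2.0\times10^{-5}$ and $0.013$. They lie below the
respective limits $0.02$, $6.8\times10^{-5}$, $8.7\times10^{-4}$ and $0.02$.

\section{Numerical mass matrices and eigenvectors}
\label{app:num}

Table~\ref{tab:xyz} lists the couplings, which can be checked by substitution
in Eqs.~\eqref{eq:x}--\eqref{eq:z}.

\begin{table}[tb]
\caption{Masses and couplings in units of $m_3$. The neutrino row is for
$m_{\nu1}=2.36\,\meV$.}
\label{tab:xyz}
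\centering
\small
\begin{tabular}{cccccc}
\toprule
$f$ & $m_1$ & $m_2$ & $x$ & $y$ & $z$\\
\midrule
$u$ & $7.28025\times10^{-6}$ & $0.00368149$ & $0.996068$ & $0.0626963$ & $1.61019\times10^{-4}$\\
$d$ & $9.44785\times10^{-4}$ & $0.0187730$ & $0.988745$ & $0.106423$ & $-4.10810\times10^{-3}$\\
$e$ & $2.79451\times10^{-4}$ & $0.0588704$ & $0.947643$ & $0.229524$ & $-3.89608\times10^{-3}$\\
$\nu$ & $0.0470163$ & $0.178278$ & $0.632526$ & $-0.511674$ & $0.147633$\\
\bottomrule
\end{tabular}
\end{table}

Up to the signs of the columns, Eqs.~\eqref{eq:v} and~\eqref{eq:N} then give
{\small
\begin{align*}
O_u&=\begin{pmatrix}
0.99901-0.00159i & -0.04443+0.00110i & -0.00004+0.00006i\\
0.04435+0.00103i & 0.99705-0.00004i & 0.06259\\
-0.00274 & -0.06253 & 0.99804
\end{pmatrix},\\
O_d&=\begin{pmatrix}
0.97525+0.02815i & 0.21906-0.00971i & 0.00079-0.00163i\\
-0.21761-0.01538i & 0.97023-0.00327i & 0.10514+0.00001i\\
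0.02227 & -0.10277 & 0.99446
\end{pmatrix},\\
O_e&=\begin{pmatrix}
0.99755+0.01142i & 0.06877-0.00590i & 0.00027-0.00152i\\
-0.06704-0.00683i & 0.97263-0.00044i & 0.22239+0.00001i\\
0.01503 & -0.22189 & 0.97496
\end{pmatrix},\\
O_\nu&=\begin{pmatrix}
-0.82735-0.13764i & -0.48623-0.20813i & -0.11982+0.04941i\\
-0.37691+0.10740i & 0.72007+0.07413i & -0.56773+0.00955i\\
-0.37808 & 0.44301 & 0.81289
\end{pmatrix}.
\end{align*}}%
The products $V=O_u^\dagger\diag(i,1,1)O_d$ and
$U=O_e^\dagger\diag(-i,1,1)O_\nu$ contain the elements
\begin{equation}
\begin{aligned}
V_{us}&=0.05266+0.21772i, & U_{e2}&=-0.24419+0.48737i,\\
V_{ub}&=0.003566+0.000688i, & U_{e3}&=0.10088+0.11444i,\\
V_{cs}&=0.97361-0.01296i, & U_{\mu2}&=0.58485+0.10463i,\\
V_{cb}&=0.04257-0.00003i, & U_{\mu3}&=-0.72987+0.01757i .
\end{aligned}
\end{equation}
The angles follow from their moduli. With $s_{ij}=\sin\theta_{ij}$ and
$c_{ij}=\cos\theta_{ij}$, the phase follows from the rephasing invariant
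\begin{equation}
  V_{12}V_{23}V_{13}^*V_{22}^*
  =s_{12}s_{23}s_{13}c_{13}^2
  \left(c_{12}c_{23}\,e^{i\delta}-s_{12}s_{23}s_{13}\right),
\end{equation}
and likewise for $U$.

\section{Approximate formulae for the quark mixing}
\label{app:approx}

The formulae of this appendix only serve to locate $\kappa$ and $\xi$. The
tables were obtained from the exact solution.

For a hierarchical spectrum, Eqs.~\eqref{eq:y} and~\eqref{eq:z} give
$|z|\approx\sqrt{m_1m_2}$ and
\begin{equation}
  \vartheta\equiv\frac{y}{m_3}\approx
  \sqrt{\frac{m_2-m_1\pm\kappa\sqrt{m_1m_2}}{m_3}},
\end{equation}
with the upper sign for up quarks and the lower sign for down quarks. By
Eq.~\eqref{eq:v}, the third column of $O$ is approximately
$\left(z(\xi+\vartheta)/m_3,\ \vartheta,\ 1\right)$. In the second column, the
ratio of the first two entries is approximately $-z(1-\xi\vartheta)/m_2$, with
modulus $\sqrt{m_1/m_2}$.

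Inserting these columns in Eq.~\eqref{eq:main} and keeping the leading terms,
we obtain
\begin{equation}
\begin{aligned}
  |V_{us}|^2&\approx\frac{m_d/m_s+m_u/m_c}{1+m_d/m_s}, &
  |V_{cb}|&\approx\vartheta_d-\vartheta_u,\\
  \left|\frac{V_{td}}{V_{ts}}\right|&\approx\sqrt{\frac{m_d}{m_s}}\;|1+\zeta|, &
  \left|\frac{V_{ub}}{V_{cb}}\right|&\approx
  \left|\sqrt{\frac{m_d}{m_s}}\,\zeta+i\sqrt{\frac{m_u}{m_c}}\right|,
\end{aligned}
\end{equation}
where
\begin{equation}
  \zeta=\frac{m_s}{m_b\,|V_{cb}|}\,\frac{\xi+\vartheta_d}{1-\xi\vartheta_d}.
\end{equation}
For the constants of Eq.~\eqref{eq:const}, these expressions agree with the
exact values to about $1\%$.

The two measured ratios define two circles in the $\zeta$ plane. Their two
intersections have opposite signs of $J_q$. The one with $J_q>0$ is
$\zeta\approx-0.09+0.18\,i$, which gives the value of $\xi$ quoted in
Section~\ref{sec:const}.

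\end{document}
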